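\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\title{How likely is a dense hypergraph to stay $2$-colorable\\ after adding random edges?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a hypergraph of a given density to which random edges are added. Sudakov and Vondr\'ak found the order of magnitude of the number of random edges that destroys $2$-colorability almost surely. Here we obtain the optimal bound on the probability that $2$-colorability survives. Let $H_a$ consist of all $k$-sets that meet each of two disjoint sets of $a$ vertices. We prove that if a $k$-uniform hypergraph on the same vertex set has at least as many edges as $H_a$, and every $\ell$-set is added to it with probability $p$, then the result is $2$-colorable with probability at most $(1-p)^{2\binom a\ell}$, provided that $p\binom a\ell$ exceeds a constant depending only on $k$. The bound holds at every density and is asymptotically attained by $H_a$. Every hypergraph that comes close to it is close to $H_a$. We also determine the threshold for any fixed number of colors.
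\end{abstract}

\section{Introduction}

A randomly perturbed graph is obtained from a fixed graph, chosen by an adversary, by adding a few random edges. The model was introduced by Bohman, Frieze and Martin \cite{BFM} and developed in \cite{BFKM,KST}. It is a combinatorial counterpart of the smoothed analysis of Spielman and Teng \cite{ST}. The usual question is how large the perturbation must be in order to force a given monotone property, whichever graph of a prescribed density the adversary picks.

A hypergraph is {\em $k$-uniform} if all its edges have $k$ vertices. A coloring of its vertices is {\em proper} if no edge is monochromatic, and the hypergraph is {\em $r$-colorable} if it has a proper coloring with $r$ colors. A purely random uniform hypergraph on $n$ vertices loses $2$-colorability when the number of its edges is linear in $n$; see \cite{AM}, and \cite{Z} for recent work on the threshold. Far fewer random edges are needed if we start from a dense hypergraph. Krivelevich, Sudakov and Tetali \cite{KST} proved that a $k$-SAT formula with $n^{k-\epsilon}$ clauses almost surely becomes unsatisfiable after adding $\omega(n^{k\epsilon})$ random clauses, and they asked for the corresponding threshold for $2$-colorability. Sudakov and Vondr\'ak \cite{SV} answered this question. They showed that for fixed $k,\ell,\epsilon$, adding $\omega(n^{\ell\epsilon/2})$ random $\ell$-sets to a $k$-uniform hypergraph with $\Omega(n^{k-\epsilon})$ edges makes it almost surely non-$2$-colorable, and that for $\epsilon<2/\ell$ the exponent cannot be lowered. To our knowledge, this is the strongest result on the problem so far.

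Their theorem locates the threshold up to a constant factor. It does not say how likely the hypergraph is to stay $2$-colorable at or beyond the threshold, or which hypergraphs resist best. These are the questions we answer. Let $R_p$ contain every $\ell$-subset of $V=[n]$ independently with probability $p\in(0,1)$. For disjoint $X,Y\subset V$, let $H(X,Y)$ be the hypergraph of all $k$-sets that meet both $X$ and $Y$. When $|X|=|Y|=a$ we denote it by $H_a$, so that
$$e(H_a)=\binom nk-2\binom{n-a}k+\binom{n-2a}k .$$
This is a completed version of the example in \cite{SV}. As $a$ grows from $0$ to $n/2$, it runs from the empty hypergraph to the densest $2$-colorable one. The probability that $R_p$ has no edge inside $X$ or inside $Y$ is $(1-p)^{2\binom a\ell}$. Our main result says that the adversary can do no better than this.

\begin{theorem}\label{main}
For every $k\ge2$ there are constants $C$ and $K$ with the following property. Let $2\le\ell\le a\le n/2$ be integers and let $H$ be a $k$-uniform hypergraph on $n$ vertices with at least $e(H_a)$ edges.
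\begin{enumerate}
\item[(i)] If $\ell p\binom a\ell\ge C$, then
$$\Pr\big[H+R_p\mbox{ is $2$-colorable}\big]\le(1-p)^{2\binom a\ell}.$$
\item[(ii)] For every $p$, this probability is at most $K(1-p)^{2\binom a\ell}$. If $a\le n/(4k)$, then $K$ can be taken to be an absolute constant, independent of $k$.
\end{enumerate}
\end{theorem}

The theorem of \cite{SV} follows by taking $a=\Theta(n^{1-\epsilon/2})$. Part (ii) also removes the assumption that $k$ and $\ell$ are fixed. If $H$ has $\delta\binom nk$ edges, we may take $a=\lfloor\sqrt\delta\,n/(4k)\rfloor$, since $e(H_a)\le(ak/n)^2\binom nk$. Thus, as long as $a\ge\ell^2$, adding $\omega\big((4k/\sqrt\delta)^\ell\big)$ random $\ell$-sets suffices, however $k$, $\ell$ and $\delta$ depend on $n$.

The problem is of interest when the number of random edges is sublinear, that is, when $p=o(n^{1-\ell})$. Throughout this range the bound in (i) is best possible.

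\begin{theorem}\label{construction}
Fix $k,\ell\ge2$. Let $\ell\le a\le n/2$, $p=o(n^{1-\ell})$ and $\mu=p\binom a\ell$. Then
$$\Pr\big[H_a+R_p\mbox{ is $2$-colorable}\big]\ge(1-p)^{2\binom a\ell}e^{-o(1+\mu)}.$$
\end{theorem}

So the exponent in Theorem~\ref{main} is always sharp, and for bounded $\mu$ the bound in (i) is attained up to a factor $1+o(1)$. For example, let $0<\epsilon<2/\ell$, let $H$ range over the hypergraphs with at least $cn^{k-\epsilon}$ edges, and add $tn^{\ell\epsilon/2}$ random $\ell$-sets. For every sufficiently large constant $t$, the maximum probability of $2$-colorability tends to
$$\exp\Big(-2t\big((k-2)!\,c\big)^{\ell/2}\Big).$$
Moreover, the extremal hypergraph is essentially unique.

\begin{theorem}\label{stability}
Under the assumptions of Theorem~\ref{main}(i), let $0<\gamma\le1$ and suppose that $H+R_p$ is $2$-colorable with probability at least $(1-p)^{(2+\gamma)\binom a\ell}$. Then $H$ differs from a copy of $H_a$ in at most $O_k(\sqrt\gamma)\,e(H_a)$ edges.
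\end{theorem}

We leave two finer questions open. We do not show that $H_a$ is the exact maximizer for a given finite $n$. Also, for small $\mu$ we determine the maximum probability only up to the factor $K$. For $\ell\ge3$ the conclusion of (i) is false there, as Remark~\ref{needed} shows.

With $r\ge3$ colors, the density of $H$ turns out to affect the order of the threshold only when $k=2$ and $r=3$. In that case the threshold is of order $n^{\ell\epsilon}$ for graphs with $n^{2-\epsilon}$ edges and $0<\epsilon<1/\ell$, and we find the limiting probability as well.

\begin{theorem}\label{three}
Fix $\ell\ge2$ and $\mu>0$. Suppose that $a=o(n)$, $p=o(n^{1-\ell})$ and $p\binom a\ell\to\mu$. Then the maximum of $\Pr[G+R_p\mbox{ is $3$-colorable}]$, over all graphs $G$ with $n$ vertices and at least $a(n-a)$ edges, tends to $e^{-\mu}$.
\end{theorem}

The next section proves Theorem~\ref{construction}. In Section 3 we explain our approach and prove two general lemmas. Section 4 uses them to prove Theorems~\ref{main} and~\ref{stability}, and Section 5 deals with more than two colors.

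\begin{remark}\label{models}
One can also add exactly $m$ distinct random $\ell$-sets. A binomial variable with an integer mean has that mean as a median \cite{KB}, so $\Pr[|R_p|\le m]\ge1/2$ for $p=m/\binom n\ell$. By monotonicity, the bounds of Theorem~\ref{main} hold in this model with an extra factor $2$. The limits stated above are the same in both models, because $|R_p|$ is concentrated when $m\to\infty$.
\end{remark}

\paragraph{Notation.} We write $e(H)$ for the number of edges of $H$, and $H-X$ for the hypergraph formed by the edges that avoid $X$. The set $A\cup\{i\}$ is abbreviated to $A+i$. A random set has {\em rate} $\sigma$ if it contains each element independently with probability $1-e^{-\sigma}$. Thus $R_p$ has rate $\lambda=-\ln(1-p)\ge p$. Constants implied by $O_k$ and $\Omega_k$ depend only on $k$. An event holds {\em almost surely} if its probability tends to $1$ as $n\to\infty$. We set $0\ln0=0$ and $0^0=1$.

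\section{The lower bound}

We prove Theorem~\ref{construction} by the reduction of \cite[Section 2]{SV}, with Harris's inequality in place of a union bound.

\paragraph{Construction.} Let $H_a=H(X,Y)$ and $Z=V\setminus(X\cup Y)$. Color $X$ red and $Y$ blue. Every extension of this coloring to $Z$ is proper on $H_a$.

\paragraph{Claim.} With probability $e^{-o(1+\mu)}$, some extension is proper on all the edges of $R_p$ that meet $Z$.

\medskip\noindent{\bf Proof.} Give $v\in Z$ the {\em demand} blue if it forms an edge of $R_p$ with $\ell-1$ vertices of $X$, and the demand red if it does so with $\ell-1$ vertices of $Y$. For each edge of $R_p$ with at least two vertices in $Z$, join the two smallest of them in an auxiliary graph $G$. It is enough to color $G$ properly so that all demands are met. The demands and the edges of $G$ appear independently, with probabilities at most $\pi=pa^{\ell-1}=o(1)$ and $q=pn^{\ell-2}=o(1/n)$ respectively.

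An {\em obstacle} is a cycle in $G$, or a path in $G$ with a demand at each end, or a single vertex with both demands. If there is no obstacle, then every component of $G$ is a tree with at most one demand, and the coloring exists. The probabilities of all possible obstacles add up to at most
$$\sum_{s\ge3}(nq)^s+4n\pi^2\sum_{s\ge0}(nq)^s=o(1)+O\big(pa^\ell\cdot pn^{\ell-1}\big)=o(1+\mu),$$
and each of them is $o(1)$. Harris's inequality \cite{Ha} says that decreasing events in a product space hold simultaneously with probability at least the product of their probabilities. Hence no obstacle occurs with probability $e^{-o(1+\mu)}$. \hfill$\Box$

\medskip
The event in the claim is independent of the edges inside $X$ and inside $Y$, which are all absent with probability $(1-p)^{2\binom a\ell}$. All remaining edges meet both $X$ and $Y$. This proves Theorem~\ref{construction}.

\begin{remark}\label{needed}
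For $\ell\ge3$, Theorem~\ref{main}(i) needs a lower bound on $p\binom a\ell$. Let $a=o(n)$, $p=o(n^{1-\ell})$, and let $p\binom a\ell$ tend to a small constant $\mu>0$. Take four disjoint sets of size $\lceil3a/4\rceil$ and let $H=H(X_1,Y_1)\cup H(X_2,Y_2)$. Then $e(H)=(9/8+o(1))e(H_a)$. Suppose that $R_p$ has no edge inside one of the four sets and at most one edge inside their union. Then one of the four ways of giving opposite colors to $X_i$ and $Y_i$ is proper on the union. By the proof of the claim, almost surely all four extend to the other vertices. So $H+R_p$ is $2$-colorable with probability at least $1-4(3/4)^\ell\mu-O(\mu^2)-o(1)$. For small $\mu$ this exceeds $e^{-2\mu}$, since $4(3/4)^3<2$.
\end{remark}

\section{Constraints on single vertices}

In the construction above, two large sets are monochromatic for a visible reason. A general hypergraph need not have such sets. The proof in \cite{SV} produces substitutes for them by induction on $k$, and it loses a constant factor at each step. To avoid all losses, we first exchange the random edges for random constraints on single vertices. We then extract sets $X$ and $Y$ from the law of these constraints, conditioned on their being satisfiable.

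A {\em ban} is a pair $(v,i)$, which forbids color $i$ at vertex $v$. For a family $\cF$ of $r$-colorings of $V$, let $Q_\cF(\sigma)$ be the probability that some member of $\cF$ respects a random set of bans of rate $\sigma$.

Our first lemma is an instance of the interpolation method \cite{FL,BGT}. The comparison of long constraints with short ones, for an arbitrary set of assignments, goes back to Friedgut \cite[Lemma 5.7]{F}. Related comparisons appear in recent work on satisfiability and colorability thresholds; see \cite{Z}, \cite[Section 6.1]{P} and the references there. We need a form which is tight when the sets of forced vertices have size $a$. It rests on the inequality
\begin{equation}\label{tangent}
\binom j\ell\ge\binom a\ell+(j-a)\binom a{\ell-1}\qquad(j=0,1,2,\dots),
\end{equation}
which holds because the increments $\binom{j+1}\ell-\binom j\ell=\binom j{\ell-1}$ are nondecreasing.

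\begin{lemma}\label{interpolation}
Let $\cF$ be any family of $r$-colorings of $V$, let $a\ge\ell$, and put $\sigma=\lambda\binom a{\ell-1}$. Then
$$\Pr\big[\mbox{some member of $\cF$ is proper on $R_p$}\big]\le(1-p)^{r\binom a\ell}e^{ra\sigma}Q_\cF(\sigma).$$
\end{lemma}

\noindent{\bf Proof.} For $0\le\theta\le1$, take random $\ell$-edges of rate $\theta\lambda$ and independent random bans of rate $(1-\theta)\sigma$. Let $\cF_\theta$ consist of the members of $\cF$ that satisfy all these constraints, and let $P(\theta)=\Pr[\cF_\theta\ne\emptyset]$. The derivative of this probability with respect to the rate of a single constraint equals minus the probability that $\cF_\theta$ is non-empty but none of its members satisfies that constraint.

If $\cF_\theta\neq\emptyset$, let $X_i$ be the set of vertices that have color $i$ in all its members. These sets are disjoint. The ban $(v,i)$ is violated by all members exactly when $v\in X_i$, and every $\ell$-subset of $X_i$ is monochromatic in all members. Therefore, by (\ref{tangent}),
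$$P'(\theta)\le\E\Big[\mathbf 1_{\cF_\theta\ne\emptyset}\sum_{i=1}^r\Big(\sigma|X_i|-\lambda\binom{|X_i|}\ell\Big)\Big]\le r\Big(\sigma a-\lambda\binom a\ell\Big)P(\theta).$$
Integrating from $0$ to $1$ gives the lemma, since $P(0)=Q_\cF(\sigma)$. \hfill$\Box$

\medskip
The second lemma approximates a conditioned random set by a mixture of product measures. The idea of achieving this by revealing part of the set and tracking relative entropy is well known \cite{RT}. The closest result is due to Kozma and Samotij \cite{KS}, who used it for lower tails and independent sets in hypergraphs. Their theorem assumes bounds on the degrees and loses a factor $1-\epsilon$ in the exponent. Our version has no degree assumption, and it expresses the error through the probability that we are trying to estimate.

\begin{lemma}\label{entropy}
Let $\cD$ be a non-empty family of subsets of a finite set $\Omega$, closed under taking subsets. Let $u(\sigma)=-\ln\Pr[A_\sigma\in\cD]$, where $A_\sigma\subset\Omega$ is a random set of rate $\sigma$. For all $w>0$ and $\sigma\ge2w$ there is a random vector $\psi\in[0,1]^\Omega$ with the following properties.
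\begin{enumerate}
\item[(a)] $\psi$ is a convex combination of the indicator vectors of the sets $\{i:A+i\in\cD\}$, $A\in\cD$.
\item[(b)] $\E\sum_i(1-\psi_i)=u'(\sigma)$.
\item[(c)] Given $\psi$, let $B$ contain each $i$ independently with probability $(1-e^{-w})\psi_i$. Then, averaging also over $\psi$,
$$\Pr[B\notin\cD]\le8w^2\Big(\frac{u(\sigma)}\sigma\Big)'.$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Attach an independent Poisson process of intensity $1$ to each $i\in\Omega$, and let $A_t$ be the set of elements with an arrival by time $t$. For every function $f$ on subsets of $\Omega$ we have
\begin{equation}\label{generator}
\frac d{dt}\E f(A_t)=\E\sum_i\big(f(A_t+i)-f(A_t)\big).
\end{equation}
Fix $\sigma$, and let a star denote conditioning on the event $A_\sigma\in\cD$. For $0\le t\le\sigma$ put $q_t(A)=\Pr[A\cup A_{\sigma-t}\in\cD]$, which is positive exactly when $A\in\cD$. Define
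$$\psi_i(t)={\Pr}^*\big[A_\sigma+i\in\cD\ \big|\ \mbox{history up to time }t\big]=\frac{q_t(A_t+i)}{q_t(A_t)}.$$
We will take $\psi=\psi(t)$, under $\Pr^*$, for a suitable $t$. Property (a) is clear. Property (b) holds for every $t$, since (\ref{generator}) applied to the indicator of $\cD$ gives $u'(\sigma)=\sum_i\Pr^*[A_\sigma+i\notin\cD]$.

Let $\varphi(z)=z\ln z+1-z$ and $h(t)=\E^*\sum_i\varphi(\psi_i(t))$. Each $\psi_i(t)$ is a martingale under $\Pr^*$ and $\varphi$ is convex, so $h$ is nondecreasing. Also $h(\sigma)=u'(\sigma)$, because $\psi_i(\sigma)\in\{0,1\}$. Next consider
$$g(t)=\E^*\ln q_t(A_t)=e^{u(\sigma)}\,\E\big[q_t(A_t)\ln q_t(A_t)\big].$$
By (\ref{generator}), $\partial_tq_t(A)=-\sum_i(q_t(A+i)-q_t(A))$. Write $q=q_t(A_t)$ and $q_i=q_t(A_t+i)$. Using (\ref{generator}) once more, and noting that sets outside $\cD$ contribute nothing, we get
$$g'(t)=e^{u(\sigma)}\,\E\Big[\mathbf 1_{A_t\in\cD}\sum_i\big(q_i\ln q_i-q\ln q-(1+\ln q)(q_i-q)\big)\Big]=h(t),$$
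as the $i$-th summand equals $q\,\varphi(q_i/q)$. Since $g(0)=-u(\sigma)$ and $g(\sigma)=0$, it follows that $\int_0^\sigma h=u(\sigma)$.

\medskip\noindent{\bf Claim.} If $t+w\le\sigma$ and $\psi=\psi(t)$, then $\Pr[B\notin\cD]\le w\big(h(t+w)-h(t)\big)$.

\smallskip{\em Proof.} Condition on the history up to time $t$. Let $\xi_i$ be the number of arrivals at $i$ during $(t,t+w]$, and let $S(\xi)=\{i:\xi_i>0\}$. Let $\pi$ be the law of independent Poisson variables of mean $w$. The law $\nu$ of $\xi$ under $\Pr^*$, and the law $\rho$ of independent Poisson variables with means $w\psi_i$, are given by
$$\nu(\xi)=\pi(\xi)\,\frac{q_{t+w}(A_t\cup S(\xi))}{q_t(A_t)},\qquad\rho(\xi)=\pi(\xi)\prod_i\psi_i^{\xi_i}e^{w(1-\psi_i)}.$$
The Poisson identity $\E_\pi[\xi_if(\xi)]=w\,\E_\pi f(\xi+\mathbf 1_i)$ shows that $\E_\nu\xi_i=w\psi_i$. In particular $\rho$ is positive on the support of $\nu$, and
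$$\E_\nu\ln\frac\nu\rho=\E_\nu\ln\frac{q_{t+w}(A_{t+w})}{q_t(A_t)}-w\sum_i\varphi(\psi_i).$$
On the other hand, $\nu$ is supported on vectors with $S(\xi)\in\cD$. By Jensen's inequality,
$$\E_\nu\ln\frac\nu\rho\ge-\ln\rho\big(S(\xi)\in\cD\big)\ge\rho\big(S(\xi)\notin\cD\big)\ge\Pr[B\notin\cD\mid\psi].$$
The last step uses $1-e^{-w\psi_i}\ge(1-e^{-w})\psi_i$ and the fact that $\cD$ is closed under taking subsets. Averaging over the history gives $\Pr[B\notin\cD]\le g(t+w)-g(t)-wh(t)$. The claim follows, since $g'=h$ is nondecreasing. \hfill$\Box$

\medskip
Now let $J=\lfloor\sigma/(2w)\rfloor\ge\sigma/(4w)$ and $t_0=\sigma-Jw\ge\sigma/2$. We have
$$\sigma u'(\sigma)-u(\sigma)=\int_0^\sigma\big(h(\sigma)-h(t)\big)\,dt\ge\frac\sigma2\big(h(\sigma)-h(t_0)\big).$$
Cut $[t_0,\sigma]$ into $J$ intervals of length $w$. One of them, say $[t,t+w]$, satisfies
$$h(t+w)-h(t)\le\frac{h(\sigma)-h(t_0)}J\le8w\,\frac{\sigma u'(\sigma)-u(\sigma)}{\sigma^2}.$$
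For this $t$ the claim gives (c). \hfill$\Box$

\section{General hypergraphs}

In this section we prove Theorems~\ref{main} and~\ref{stability}. We may assume that $H$ is $2$-colorable. With two colors, banning blue at a vertex is the same as {\em pinning} it to red, and we will speak of pins. In view of Lemma~\ref{interpolation}, our goal is to show that $Q_\cF(\sigma)\le e^{-2a\sigma}$ for a family $\cF$ that contains every proper coloring of $H$ or its opposite. We introduce a parameter $\eta$ which measures how far $H$ is from $H_a$. We then derive a differential inequality for $Q_\cF$ and an initial estimate whose error is proportional to $\eta$.

We may also assume that $n\ge4k$. Indeed, by (\ref{tangent}) every $2$-coloring has at least $2\binom a\ell$ monochromatic $\ell$-sets, so for $n<4k$ part (ii) holds with $K=2^{4k}$. In part (i) we have $a2^a\ge\ell\binom a\ell\ge C$, so by the choice of $C$ we can make $a$ as large as we like in terms of $k$. Put
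$$N=\binom{n-2}{k-2},\qquad\kappa=\begin{cases}1/4&\mbox{if }a\le n/(4k),\\ 8^{-k}&\mbox{otherwise.}\end{cases}$$
For $0\le t\le n$, let $F(t)$ be the number of edges of $H(X,Y)$ when $|X|=\lfloor t/2\rfloor$ and $|Y|=\lceil t/2\rceil$. Thus $e(H)\ge F(2a)$.

\begin{lemma}\label{counting}
\begin{enumerate}
\item[(a)] If $|X|+|Y|=t$ and $\min(|X|,|Y|)=\lfloor t/2\rfloor-d$, then $F(t)-e(H(X,Y))\ge4^{-k}d^2N$.
\item[(b)] If $t\le2a$, then $F(2a)-F(t)\ge\kappa aN(2a-t)/2$. In particular, $F(2a)\ge\kappa a^2N$.
\item[(c)] If $t\ge2a$, then $F(t)-F(2a)\le tN(t-2a)/2$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Since $n\ge4k$, comparing factors shows that
\begin{equation}\label{half}
\binom{n-i-1}{k-2}\ge4^{2-k}N\qquad\mbox{for }0\le i\le n/2.
\end{equation}
In (a), put $i=\lfloor t/2\rfloor$ and $j=\lceil t/2\rceil$. By inclusion--exclusion, the difference in question is
$$\sum_{s=1}^d\left[\binom{n-i+s-1}{k-1}-\binom{n-j-s}{k-1}\right]\ge\sum_{s=1}^ds\binom{n-i-1}{k-2}\ge4^{-k}d^2N.$$

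For the other parts, let $|X|=\lfloor s/2\rfloor$, $|Y|=\lceil s/2\rceil$ and $v\notin X\cup Y$. Then $F(s+1)-F(s)$ counts the $k$-sets that contain $v$, avoid $X$ and meet $Y$. This is at most $\lceil s/2\rceil N$, which gives (c). Now let $a\le s<2a$. Counting these sets through each vertex of $Y$ and using (\ref{half}), we find at least $\frac a2\cdot4^{2-k}N/(k-1)\ge8^{-k}aN$ of them. If $a\le n/(4k)$, then those with exactly one vertex in $Y$ already number at least
$$\frac a2\binom{n-2a}{k-2}\ge\frac a2\Big(1-\frac{2ak}n\Big)N\ge\frac{aN}4.$$
So $F(s+1)-F(s)\ge\kappa aN$ for $a\le s<2a$. At least half of the steps from $t$ to $2a$ are of this kind, and (b) follows. \hfill$\Box$

\medskip
Let $b(X,Y)$ be the number of edges of $H$ that do not belong to $H(X,Y)$. Define $\eta$ by
\begin{equation}\label{eta}
2a+\eta=\min_{X\cap Y=\emptyset}\left(|X|+|Y|+\frac{4\,b(X,Y)}{\kappa aN}\right).
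\end{equation}
From now on, $(X,Y)$ is a pair attaining the minimum, $t=|X|+|Y|$ and $b=b(X,Y)$. Let $M$ be the number of edges of $H(X,Y)$ that are missing from $H$. The weight of $b$ in (\ref{eta}) is large enough for $\eta$ to control all these quantities.

\begin{lemma}\label{penalty}
We have $|t-2a|\le\eta$ and $b\le\kappa aN\eta/2$. If $\eta\le a$, then both $M$ and $F(t)-e(H(X,Y))$ are at most $2aN\eta$.
\end{lemma}

\noindent{\bf Proof.} The inequality $e(H(X,Y))-M+b=e(H)\ge F(2a)$ can be written as
\begin{equation}\label{balance}
M+\big(F(t)-e(H(X,Y))\big)\le b+F(t)-F(2a),
\end{equation}
where both terms on the left are nonnegative. Put $\beta=2b/(\kappa aN)$, so that $\eta=t-2a+2\beta$. If $t\ge2a$, then clearly $\eta\ge t-2a$ and $\eta\ge\beta$. If $t<2a$, then (\ref{balance}) and Lemma~\ref{counting}(b) give $\beta\ge2a-t$, and hence $\eta\ge\beta\ge2a-t$. This proves the first statement. If $\eta\le a$, then $t\le3a$, and by Lemma~\ref{counting}(c) the right side of (\ref{balance}) is at most $aN\eta/2+3aN\eta/2$. \hfill$\Box$

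\begin{lemma}\label{monotone}
Let $\cF$ be a non-empty family of proper $2$-colorings of $H$. Put $u=-\ln Q_\cF$ and $\Lambda=2^{10}/(\kappa a)$. Then the function
$$(\sigma+\Lambda)\Big(\frac{u(\sigma)}\sigma-2a-\eta\Big)$$
is nondecreasing for $\sigma\ge4k/n$.
\end{lemma}

\noindent{\bf Proof.} Let $\Omega=V\times\{\red,\blue\}$ be the set of pins, and let $\cD$ consist of the sets of pins that are obeyed by some member of $\cF$. Apply Lemma~\ref{entropy} with $w=-\ln(1-k/n)\le2k/n$. For every $A\in\cD$ and $v\in V$, at least one of the two pins at $v$ can be added to $A$ without leaving $\cD$. So property (a) gives $\psi_{v,\red}+\psi_{v,\blue}\ge1$.

Given $\psi$, we can therefore form disjoint random sets $X',Y'$ as follows. Independently for each $v$, put $v$ in $X'$ with probability $1-\psi_{v,\blue}$, in $Y'$ with probability $1-\psi_{v,\red}$, and otherwise in neither. By property (b), $\E(|X'|+|Y'|)=u'(\sigma)$.

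Independently, let $T$ contain each vertex with probability $k/n$. Then $T\setminus Y'$ has the same law as the set of vertices with a red pin in the set $B$ of Lemma~\ref{entropy}, and $B\notin\cD$ whenever those vertices contain an edge of $H$. We have $|T|\ge k$ with probability at least $1/2$, by the fact quoted in Remark~\ref{models}. Conditioned on this, a random $k$-subset of $T$ is uniformly distributed. Hence
$$\Pr[B\notin\cD]\ge\frac{\E\,e(H-Y')}{2\binom nk},$$
and the same holds for $X'$. As $b(X',Y')\le e(H-X')+e(H-Y')$, property (c) yields
$$\E\,b(X',Y')\le32w^2\binom nk\Big(\frac u\sigma\Big)'\le2^8N\Big(\frac u\sigma\Big)'.$$
Here we used $\binom nk\le2Nn^2/k^2$, and $(u/\sigma)'\ge0$ by (c). The minimum in (\ref{eta}) is at most the average over $(X',Y')$, so
$$u'+\Lambda\Big(\frac u\sigma\Big)'-2a-\eta\ge0.$$
The left side is exactly the derivative of the function in the lemma. \hfill$\Box$

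\medskip\noindent{\bf Proof of Theorem~\ref{main}(ii).} Let $\cF$ be the family of all proper colorings of $H$, and let $\sigma_0=4k/n$. Since $u(\sigma_0)\ge0$ and $\eta\ge0$, Lemma~\ref{monotone} shows that for $\sigma\ge\sigma_0$,
$$\frac{u(\sigma)}\sigma\ge(2a+\eta)\Big(1-\frac{\sigma_0+\Lambda}{\sigma+\Lambda}\Big)\ge2a-\frac{2a(\sigma_0+\Lambda)}\sigma.$$
The resulting bound $u(\sigma)\ge2a\sigma-2a(\sigma_0+\Lambda)$ holds trivially for $\sigma<\sigma_0$ too. By Lemma~\ref{interpolation}, we can take $\ln K=2a(\sigma_0+\Lambda)=8ka/n+2^{11}/\kappa$. This is bounded in terms of $k$, and it is at most $2+2^{13}$ when $a\le n/(4k)$. \hfill$\Box$

\medskip
To remove the factor $K$ we need a better starting point than $u(\sigma_0)\ge0$. Here we must break the symmetry between the two colors, since otherwise even $H_a$ would have two ways of obeying the pins.

\begin{lemma}\label{start}
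Suppose that $a$ is sufficiently large in terms of $k$, and let $\sigma_0=2k/a$. There is a vertex $x_0$ such that, for the family $\cF$ of proper colorings of $H$ in which $x_0$ is red, $u=-\ln Q_\cF$ satisfies
$$u(\sigma_0)/\sigma_0\ge2a-O_k(\eta).$$
\end{lemma}

\noindent{\bf Proof.} If $\eta>a$, any vertex will do, because $u\ge0$. So assume $\eta\le a$. By Lemmas~\ref{counting} and~\ref{penalty}, $H$ and $H(X,Y)$ have at least $F(2a)-b\ge\kappa a^2N/2$ common edges. Each vertex lies in at most $tN\le3aN$ edges of $H(X,Y)$, so a set that meets all the common edges has at least $\kappa a/6$ vertices. This applies to $X$, to $Y$, and to both color classes of every proper coloring of $H$.

Take random pins of rate $\sigma_0$. Call a pair $(x,y)\in X\times Y$ {\em open} if some proper coloring of $H$ obeys all the pins outside $\{x,y\}$ and gives $x$ and $y$ the same color. This event is independent of the pins at $x$ and $y$. Let $m(x,y)$ be the number of $k$-sets that contain $x$ and $y$ and are not edges of $H$.

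\medskip\noindent{\bf Claim.} $\Pr[(x,y)\mbox{ is open}]=O_k\big(m(x,y)/N\big)$.

\smallskip{\em Proof.} By symmetry it is enough to consider colorings in which $x$ and $y$ are both red, and we may assume that such a proper coloring exists. Its red class contains no edge, so $m(x,y)=\Omega_k(a^{k-2})$. Let $S$ be the set of vertices outside $\{x,y\}$ with a red pin. Its size is binomial with mean $(n-2)(1-e^{-2k/a})\ge n/a$, so by Chernoff's bound
$$\Pr[|S|<k-2]=O_k\big(e^{-n/(8a)}\big)=O_k\big((a/n)^{k-2}\big)=O_k\big(m(x,y)/N\big).$$
If $|S|\ge k-2$, choose a random $(k-2)$-subset of $S$. It is uniformly distributed among the $N$ possibilities. When the pair is open in red, this subset forms a non-edge together with $x$ and $y$, and that has probability at most $m(x,y)/N$. \hfill$\Box$

\medskip
Let $o(x,y)$ denote the probability in the claim. Since $\sum m(x,y)\le k^2M$, Lemma~\ref{penalty} gives $\sum o(x,y)=O_k(a\eta)$.

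Choose $x_0\in X$ and $y_0\in Y$, and suppose that a proper coloring with $x_0$ red obeys all the pins. If some $y\in Y$ has a red pin, then $(x_0,y)$ is open. If some $x\in X$ has a blue pin, then $(x_0,y_0)$ or $(x,y_0)$ is open, according to the color of $y_0$. There is no pin of either kind with probability $e^{-t\sigma_0}$. Therefore
$$Q_\cF(\sigma_0)\le e^{-t\sigma_0}+o(x_0,y_0)+\sigma_0\sum_{y\in Y}o(x_0,y)+\sigma_0\sum_{x\in X}o(x,y_0).$$
Averaged over $x_0$ and $y_0$, the last three terms add up to
$$O_k(a\eta)\Big(\frac1{|X||Y|}+\frac{\sigma_0}{|X|}+\frac{\sigma_0}{|Y|}\Big)=O_k(\eta/a).$$
Since $t\sigma_0\le6k$, some choice of $x_0$ gives $Q_\cF(\sigma_0)\le e^{-t\sigma_0}(1+O_k(\eta/a))$. Hence $u(\sigma_0)/\sigma_0\ge t-O_k(\eta)$, and $t\ge2a-\eta$ by Lemma~\ref{penalty}. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{main}(i).} Take $\cF$ and $\sigma_0$ from Lemma~\ref{start}, and note that $\sigma_0\ge4k/n$. If $H+R_p$ is $2$-colorable, then after exchanging the colors if necessary, some member of $\cF$ is proper on $R_p$. Let $\sigma=\lambda\binom a{\ell-1}$. Then
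\begin{equation}\label{sigma}
a\sigma\ge\ell\lambda\binom a\ell\ge C.
\end{equation}
On the other hand, $a(\sigma_0+\Lambda)=O_k(1)$. So if $C$ is large enough, then $\sigma\ge\sigma_0$, and Lemmas~\ref{monotone} and~\ref{start} give
$$\frac{u(\sigma)}\sigma-2a-\eta\ge-O_k(\eta)\,\frac{\sigma_0+\Lambda}{\sigma+\Lambda}\ge-\frac\eta2.$$
Thus $Q_\cF(\sigma)\le e^{-2a\sigma-\eta\sigma/2}$, and by Lemma~\ref{interpolation},
\begin{equation}\label{final}
\Pr\big[H+R_p\mbox{ is $2$-colorable}\big]\le(1-p)^{2\binom a\ell}e^{-\eta\sigma/2}.
\end{equation}
Since $\eta\ge0$, the proof is complete. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{stability}.} By (\ref{final}) and (\ref{sigma}), the assumption implies $\eta\sigma/2\le\gamma\lambda\binom a\ell\le\gamma a\sigma/\ell$, so $\eta\le\gamma a$. By Lemma~\ref{penalty}, $H$ differs from $H(X,Y)$ in $b+M\le3\gamma a^2N$ edges. The same lemma and Lemma~\ref{counting}(a) show that $|X|$ and $|Y|$ are both within $O_k(\sqrt\gamma\,a)$ of $a$. Adjust their sizes to $a$ by first removing and then adding single vertices. Each step changes at most $3aN$ edges. In total we change $O_k(\sqrt\gamma\,a^2N)$ edges, while $e(H_a)\ge\kappa a^2N$. \hfill$\Box$

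\section{More colors}

Now fix $r\ge3$ and $k,\ell\ge2$. A union bound over all colorings shows that a sufficiently large linear number of random $\ell$-sets is almost surely non-$r$-colorable on its own. Unless $(k,r)=(2,3)$, even $\Theta(n^k)$ given edges need not lower this threshold by more than a constant factor. If $k=2$ and $r\ge4$, take a balanced complete bipartite graph, and allow colors $1,2$ on one side and $3,4$ on the other. If $k\ge3$, split $V$ into three nearly equal parts, take all $k$-sets that meet every part, and allow the colors $\{1,2,3\}\setminus\{i\}$ on the $i$-th part. In both cases every choice of allowed colors is proper. For $p=o(n^{1-\ell})$, the graph that joins the two smallest vertices of each edge of $R_p$ is almost surely a forest, and a forest can be colored from any lists of size two. So the perturbed hypergraph is almost surely $r$-colorable.

The remaining case is Theorem~\ref{three}. Its proof uses the observation that a small set of vertices can determine the colors of many others, as in Alon's lower bound for the choice number \cite{A}.

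\medskip\noindent{\bf Proof of Theorem~\ref{three}.} Note that $a\to\infty$ and $\lambda=\Theta(a^{-\ell})$. For the lower bound, join a set $X$ of $a$ vertices to all the others, and give $X$ color $3$. As above, the edges of $R_p$ that avoid $X$ can almost surely be colored with $1$ and $2$. With probability $e^{-\mu}+o(1)$ no edge of $R_p$ lies inside $X$, and then the coloring is proper.

For the upper bound, fix $0<\epsilon<1/4$ and repeatedly delete from $G$ the vertices of degree less than $(1-\epsilon)a$. At least $(\epsilon-o(1))an$ edges survive, so the number $s$ of surviving vertices satisfies $s/a\to\infty$. From now on we consider only these vertices. For each $v$ fix a set $\Gamma_v$ of $\lceil(1-\epsilon)a\rceil$ of its neighbors. Let $D$ be the set of vertices that lie in at least $\sqrt{as}$ of the sets $\Gamma_v$, so that $|D|\le\sqrt{as}$. Write $R_p=R_1\cup R_2$, where $R_1$ and $R_2$ are independent and have rates $(1-\epsilon)\lambda$ and $\epsilon\lambda$.

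\medskip\noindent{\bf Claim.} Let $S$ and $W$ be sets chosen independently of $R_2$, with $|S|=o((s/a)^\ell)$ and $|W|=\Omega(s)$. Then almost surely $G+R_2$ has no proper $3$-coloring that uses at least two colors on $\Gamma_v\cap S$ for every $v\in W$.

\smallskip{\em Proof.} Such a coloring is determined on $W$ by its restriction to $S$, so there are at most $3^{|S|}$ candidates on $W$. Each has a color class of size $\Omega(s)$, which contains no edge of $R_2$ with probability $\exp(-\Omega((s/a)^\ell))$. The union bound gives the claim. \hfill$\Box$

\medskip
Suppose first that the set $U$ of vertices with $|\Gamma_v\cap D|\ge(1-2\epsilon)a$ has size at least $s/2$. Let $S$ be the union of the edges of $R_1$ inside $D$. Its expected size is $O((s/a)^{\ell/2})$, so almost surely $|S|=o((s/a)^\ell)$. Let $W$ consist of the vertices $v\in U$ for which $\Gamma_v\cap D$ contains an edge of $R_1$. Every coloring that is proper on $R_1$ uses two colors on $\Gamma_v\cap S$ for each $v\in W$. By the claim and Markov's inequality applied to $|U\setminus W|$,
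$$\Pr[G+R_p\mbox{ is $3$-colorable}]\le\Pr\big[|W|<\epsilon|U|\big]+o(1)\le\frac{\exp\big(-(1-\epsilon)(1-2\epsilon)^\ell\mu\big)}{1-\epsilon}+o(1).$$

Otherwise, the set $U'$ of vertices with $|\Gamma_v\setminus D|\ge\epsilon a$ has size at least $s/2$. Condition on $R_2$ and apply Lemma~\ref{interpolation} to $R_1$ and the family of proper $3$-colorings of $G+R_2$. At the cost of a bounded factor, this replaces $R_1$ by random bans of rate $\sigma=\Theta(1/a)$. Let $S$ be the set of vertices with a ban. Its expected size is $O(s/a)$, so again almost surely $|S|=o((s/a)^\ell)$. Let $W$ consist of the vertices $v\in U'$ such that each of the three colors is banned somewhere in $\Gamma_v\setminus D$. A coloring that respects the bans uses two colors on $\Gamma_v\cap S$ for each $v\in W$.

Each $v\in U'$ lies in $W$ with probability at least $(1-e^{-\epsilon a\sigma})^3=\Omega(1)$. These events are increasing, and those for $v$ and $v'$ become independent if we ignore the bans on $I=(\Gamma_v\cap\Gamma_{v'})\setminus D$. So their covariance is at most $3\sigma|I|$. By the definition of $D$, the variance of $|W|$ is at most $3\sigma\cdot sa\sqrt{as}=o(s^2)$. Hence almost surely $|W|=\Omega(s)$, and the claim shows that in this case $G+R_p$ is $3$-colorable with probability $o(1)$. Letting $\epsilon\to0$ completes the proof. \hfill$\Box$

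\end{document}
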